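# A short proof that MA(σ-linked) does not imply MA(stationary precaliber ℵ₁)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aoki proved that $\mathrm{MA}_{\aleph_1}$ for σ-linked posets does not imply $\mathrm{MA}_{\aleph_1}$ for posets of stationary precaliber $\aleph_1$. We give a short elementary proof. Under CH there is an uncountably chromatic graph on $\omega_1$ whose poset of finite colorings has stationary precaliber $\aleph_1$ in every extension preserving $\omega_1$. This graph witnesses the separation in the usual model of $\mathrm{MA}_{\aleph_1}(\sigma\text{-linked})$.

## 1. Introduction

A subset of a poset is *linked* if any two of its members have a common extension. It is *centered* if any finitely many do. A poset is *σ-linked* if it is a countable union of linked sets.

A poset has *stationary precaliber $\aleph_1$*, or is *stat-pc*, if for every stationary $S\subseteq\omega_1$ and every sequence $(p_\alpha:\alpha\in S)$ of conditions, there is a stationary $T\subseteq S$ such that $\{p_\alpha:\alpha\in T\}$ is centered.

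The axiom $\mathrm{MA}_{\aleph_1}(\Phi)$ says that for any $\aleph_1$ dense subsets of a poset with property $\Phi$, some filter meets them all.

**Theorem (Aoki [1]).** *If ZFC is consistent, then so is*
$$\mathrm{ZFC}+\mathrm{MA}_{\aleph_1}(\sigma\text{-linked})+\neg\mathrm{MA}_{\aleph_1}(\text{stat-pc}).$$

### Previous work

The only earlier proof I know is Aoki's. It has four parts.

1. Starting from $\diamondsuit$, a countable support iteration makes every ladder system coloring uniformizable on a stationary subset of any given stationary set.
2. A $\diamondsuit$ argument, based on one Aoki learned from Sakai, gives a coloring that cannot be uniformized in countably many pieces along a special Aronszajn tree.
3. Both properties of this coloring are shown to survive the iteration forcing $\mathrm{MA}_{\aleph_1}(\sigma\text{-linked})$.
4. A stationary refinement lemma for finite antichains of the tree is used to show that the tree uniformization poset is stat-pc.

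Stationary versions of chain conditions were studied earlier by Krueger [3]. For ordinary precaliber, Peng [5, Theorem 14] showed that $\mathfrak b=\aleph_1$ yields a poset of size $\aleph_1$ that has precaliber $\aleph_1$ and is not σ-linked. His proof also uses pressing down, but the statement does not give the stationary refinement needed here.

### What is new

We define a class of graphs on $\omega_1$, called *thin*, and prove two facts.

* The finite colorings of a thin graph form a stat-pc poset (Lemma 1, by pressing down).
* Under CH, some thin graph is uncountably chromatic (Lemma 2, by the pigeonhole principle).

These replace the preparatory iteration, $\diamondsuit$, the ladder systems and the Aronszajn tree. Thinness passes to any extension with the same $\omega_1$, so no preservation theorem for stationary refinement is needed.

We keep Aoki's overall strategy of finding an object that σ-linked iterations cannot split into countably many good pieces. The corresponding preservation step, Lemma 3, is a standard argument, and we prove it in full.

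The injections used below are those of Ulam's matrix [7]. Obtaining uncountable chromatic number by making one neighborhood meet every uncountable color class is familiar from the graphs of Hajnal and Máté [2].

Sections 2 and 3 contain the whole proof. Section 4 is optional, and shows that CH can be weakened to $\mathfrak b=\aleph_1$.

## 2. Thin graphs

Fix an injection $e_u\colon u\to\omega$ for each $u<\omega_1$. Any choice will do.

For $\xi<\omega_1$, call a set $N\subseteq\omega_1$ **$\xi$-thin** if all its elements are greater than $\xi$ and
$$\{u\in N: e_u(\xi)<n\}\ \text{ is finite for every } n<\omega .$$
Such a set is countable.

A graph $G$ on $\omega_1$ is **thin** if for every vertex $v$ there is $\xi_v<\omega_1$ such that
$$N_v=\{u<v: u\text{ is adjacent to }v\}$$
is $\xi_v$-thin.

A coloring is *proper* if adjacent vertices get different colors. A graph is *countably chromatic* if it has a proper coloring with countably many colors. Let $Q_G$ be the set of proper colorings $p\colon\operatorname{dom}p\to\omega$ of finite subsets of $\omega_1$, ordered by reverse inclusion.

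**Lemma 1.** *If $G$ is thin, then $Q_G$ is stat-pc. Hence $\mathrm{MA}_{\aleph_1}(\text{stat-pc})$ implies that every thin graph is countably chromatic.*

*Proof.* Let $(p_\alpha:\alpha\in S)$ be conditions, where $S$ is stationary. We may assume that $S$ consists of nonzero limit ordinals. For $\alpha\in S$, put
$$D_\alpha=\operatorname{dom}(p_\alpha)\setminus\alpha,\qquad X_\alpha=\alpha\cap\{\xi_v:v\in D_\alpha\}.$$
Choose $n_\alpha<\omega$ such that $e_u(\xi)<n_\alpha$ for all $u\in D_\alpha$ and $\xi\in X_\alpha$. By thinness, the set
$$B_\alpha=\alpha\cap\bigcup_{v\in D_\alpha}\{u\in N_v: e_u(\xi_v)<n_\alpha\}$$
is finite.

The sets $\operatorname{dom}(p_\alpha)\cap\alpha$, $X_\alpha$ and $B_\alpha$ are finite subsets of $\alpha$. By Fodor's lemma, a single countable ordinal bounds them for stationarily many $\alpha$. For these $\alpha$ there are only countably many possibilities for
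$$(p_\alpha{\restriction}\alpha,\ X_\alpha,\ n_\alpha,\ B_\alpha),$$
so this tuple is constant on a stationary $T\subseteq S$. Intersecting $T$ with a club, we also arrange that $\operatorname{dom}(p_\alpha)\subseteq\beta$ whenever $\alpha<\beta$ are in $T$.

We claim that for $\alpha<\beta$ in $T$ there is no edge between $D_\alpha$ and $D_\beta$. Suppose that $u\in D_\alpha$ is adjacent to $v\in D_\beta$. Since $u<\beta\le v$, we have $u\in N_v$, and hence $\xi_v<u<\beta$. We obtain in turn
$$\xi_v\in X_\beta=X_\alpha,\qquad e_u(\xi_v)<n_\alpha=n_\beta,\qquad u\in B_\beta=B_\alpha\subseteq\alpha .$$
This contradicts $u\in D_\alpha$ and proves the claim.

Thus the conditions $p_\alpha$, $\alpha\in T$, share the part $p_\alpha{\restriction}\alpha$, and their remaining domains $D_\alpha$ are pairwise disjoint with no edges between them. The union of any finitely many of them is therefore a condition. So $Q_G$ is stat-pc.

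Each set $\{p:v\in\operatorname{dom}p\}$ is dense, since a new vertex can be given an unused color. The union of a filter meeting these $\aleph_1$ sets is a proper coloring $\omega_1\to\omega$. ∎

**Lemma 2.** *Under CH there is a thin graph that is not countably chromatic.*

*Proof.* By CH there are $\aleph_1$ pairs $(\xi,N)$ such that $N$ is $\xi$-thin. By a recursion of length $\omega_1$, assign to these pairs distinct ordinals $v(\xi,N)<\omega_1$, with $v(\xi,N)$ above every element of $N\cup\{\xi\}$. Join $v(\xi,N)$ to all elements of $N$, and add no other edges. Then $N_{v(\xi,N)}=N$, and every other $N_v$ is empty. So the graph is thin.

Let $\omega_1=\bigcup_{n<\omega}A_n$ be a partition. We find an edge inside some $A_n$. Put $I=\{n:A_n\text{ is uncountable}\}$.

For $n\in I$, call $\xi<\omega_1$ *$n$-bad* if $e_u(\xi)<n$ for all $u\in A_n$ above $\xi$. There are at most $n$ such ordinals. Indeed, given $n+1$ of them, take $u\in A_n$ above them all. Then $e_u$ would map them injectively into $\{0,\dots,n-1\}$.

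We can therefore choose $\xi<\omega_1$ that lies above all the countable $A_n$ and is not $n$-bad for any $n\in I$. For each $n\in I$, pick $u_n\in A_n$ with
$$u_n>\xi\quad\text{and}\quad e_{u_n}(\xi)\ge n .$$
Then $N=\{u_n:n\in I\}$ is $\xi$-thin. The vertex $v(\xi,N)$ is above $\xi$, so it belongs to $A_n$ for some $n\in I$. It is adjacent to $u_n\in A_n$. ∎

## 3. The model

**Lemma 3.** *If a graph on $\omega_1$ is not countably chromatic, then it is still not countably chromatic after any finite support iteration of σ-linked posets.*

*Proof.* Let $P_\lambda$ be the iteration, with initial segments $P_\eta$ and iterands $\dot R_\eta$. We view conditions as functions with finite domain. For each $\eta<\lambda$, fix a $P_\eta$-name $\dot h_\eta$ for a map $\dot R_\eta\to\omega$ whose fibers are linked.

Call a condition $p$ *determined* if, for each $\eta\in\operatorname{dom}p$, the condition $p{\restriction}\eta$ decides $\dot h_\eta(p(\eta))$. Write $s_p(\eta)$ for the decided value.

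(a) *The determined conditions are dense in each $P_\gamma$, $\gamma\le\lambda$.* Use induction on $\gamma$. Given a nonempty $p\in P_\gamma$, let $\eta=\max\operatorname{dom}p$. Extend $p{\restriction}\eta$ to decide $\dot h_\eta(p(\eta))$, and then extend further to a determined $q\in P_\eta$. Now $q\cup\{(\eta,p(\eta))\}$ is a determined extension of $p$.

(b) *If $p,q$ are determined and $s_p\cup s_q$ is a function, then $p$ and $q$ are compatible.* Build a common extension along $\operatorname{dom}p\cup\operatorname{dom}q$ in increasing order. At a coordinate in only one domain, copy that entry. At a common coordinate $\eta$, the part already built forces $p(\eta)$ and $q(\eta)$ into the same fiber of $\dot h_\eta$. So we can take a name for a common extension of them.

Now suppose that some $p$ forces $\dot c\colon\omega_1\to\omega$ to be a proper coloring. For each $v<\omega_1$, choose a determined $p_v\le p$ and $k_v<\omega$ with $p_v\Vdash\dot c(v)=k_v$.

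The set $J=\bigcup_v\operatorname{dom}p_v$ has size at most $\aleph_1$. Hence there is a countable $F\subseteq\omega^J$ such that every finite partial function from $J$ to $\omega$ extends to a member of $F$. To see this case of the Hewitt–Marczewski–Pondiczery theorem, identify $J$ with a set of reals and take the $\omega$-valued step functions with finitely many rational breakpoints.

Choose $f_v\in F$ extending $s_{p_v}$. If $(k_u,f_u)=(k_v,f_v)$, then by (b) some extension of $p$ forces $\dot c(u)=\dot c(v)$, so $u$ and $v$ are not adjacent. Thus $v\mapsto(k_v,f_v)$ is a proper coloring with countably many colors in the ground model, a contradiction. ∎

**Proof of the Theorem.** Start with a model of $\mathrm{CH}+2^{\aleph_1}=\aleph_2$, and let $G$ be the graph of Lemma 2. Force with the Solovay–Tennenbaum finite support iteration of length $\omega_2$ ([6], [4, Chapter VIII]), with the bookkeeping restricted to σ-linked posets of size at most $\aleph_1$.

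This iteration is ccc, and it forces $\mathrm{MA}_{\aleph_1}(\sigma\text{-linked})$ by the usual argument, which we recall. Given a σ-linked poset and $\aleph_1$ dense sets, close a nonempty countable subset under chosen common extensions and chosen extensions into the dense sets. This reduces the problem to a σ-linked poset of size at most $\aleph_1$, which we take to be on a subset of $\omega_1$. That poset, its partition into linked sets, and the dense sets all appear at an intermediate stage. The bookkeeping forces with it at a later stage.

In the extension, $G$ is not countably chromatic, by Lemma 3. It is still thin, as witnessed by the same injections $e_u$ and ordinals $\xi_v$. Lemma 1, applied in the extension, shows that $\mathrm{MA}_{\aleph_1}(\text{stat-pc})$ fails. ∎

## 4. A complement: weakening CH

Recall that $\mathfrak b$ is the least size of a subset of $\omega^\omega$ that is unbounded under eventual domination. The following gives the stationary version of Peng's statement quoted in the introduction.

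**Proposition 4.** *If $\mathfrak b=\aleph_1$, then some thin graph is not countably chromatic. Consequently there is a stat-pc poset of size $\aleph_1$ that is not σ-linked.*

*Proof.* Fix an unbounded family $\mathcal F\subseteq\omega^\omega$ of $\aleph_1$ increasing functions. For $\xi<\delta<\omega_1$ and $f\in\mathcal F$, put
$$N(\xi,\delta,f)=\{u:\ \xi<u<\delta\ \text{ and }\ e_\delta(u)\le f(e_u(\xi))\}.$$
This set is $\xi$-thin because $e_\delta$ is injective. Build $G$ as in Lemma 2, using only the $\aleph_1$ pairs $(\xi,N(\xi,\delta,f))$.

Let $(A_n)$ and $I$ be as in that proof. The same pigeonhole argument shows that, for $n\in I$ and $m<\omega$, at most $m$ ordinals $\xi$ satisfy $e_u(\xi)<m$ for all $u\in A_n$ above $\xi$. So we can find $\xi$ above all the countable $A_n$, and points $u_{n,m}\in A_n$ above $\xi$, with
$$e_{u_{n,m}}(\xi)\ge m\qquad(n\in I,\ m<\omega).$$

Take $\delta<\omega_1$ above all the $u_{n,m}$. Let $g$ eventually dominate each of the functions $m\mapsto e_\delta(u_{n,m})$, and choose $f\in\mathcal F$ that exceeds $g$ infinitely often. For each $n\in I$ there is then an $m$ with
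$$e_\delta(u_{n,m})\le f(m)\le f(e_{u_{n,m}}(\xi)).$$
Thus $N(\xi,\delta,f)$ meets every uncountable $A_n$. As before, the vertex assigned to $(\xi,N(\xi,\delta,f))$ has a neighbor in its own class.

Finally, $Q_G$ has size $\aleph_1$ and is stat-pc by Lemma 1. The conditions $\{(u,0)\}$ and $\{(v,0)\}$ are incompatible whenever $u$ and $v$ are adjacent. So if $Q_G$ were σ-linked, $G$ would be countably chromatic. ∎

## References

[1] Y. Aoki, *Uniformization of ladder system colorings and stationary precaliber forcings*, arXiv:2508.18900 (2025).

[2] A. Hajnal and A. Máté, *Set mappings, partitions, and chromatic numbers*, in Logic Colloquium '73, North-Holland, 1975, 347–379.

[3] J. Krueger, *A forcing axiom for a non-special Aronszajn tree*, Ann. Pure Appl. Logic 171 (2020), 102820.

[4] K. Kunen, *Set Theory: An Introduction to Independence Proofs*, North-Holland, 1980.

[5] Y. Peng, *Fragments of Martin's axiom*, arXiv:2510.21496 (2025).

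[6] R. M. Solovay and S. Tennenbaum, *Iterated Cohen extensions and Souslin's problem*, Ann. of Math. 94 (1971), 201–245.

[7] S. Ulam, *Zur Masstheorie in der allgemeinen Mengenlehre*, Fund. Math. 16 (1930), 140–150.
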